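\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem*{theorem*}{\sc Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\tw}{\triangleleft}

\begin{document}

\title{On bialgebras generated by Hopf subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weakly finite bialgebra is known to contain a largest Hopf subalgebra. We settle the existence problem for arbitrary bialgebras in the negative, over every field. In fact, every bialgebra embeds into one which is generated by two involutory Hopf subalgebras, and this yields a finitely presented bialgebra without a largest Hopf subalgebra. In the opposite direction, we prove that in any bialgebra the Hopf subalgebras which satisfy a polynomial identity, together with those having cocommutative coradical, generate a Hopf subalgebra. This extends Nichols' theorem on quotients of Hopf algebras to arbitrary coproducts of finite-dimensional, commutative and cocommutative Hopf algebras.
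\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{ES}, Eryashkin and Skryabin studied the bialgebra counterpart of the group of units of a monoid. By a \emph{Hopf subalgebra} of a bialgebra $B$ we mean a sub-bialgebra which has an antipode. Their theorem states that $B$ has a largest Hopf subalgebra whenever it is \emph{weakly finite}, that is, whenever one-sided invertible square matrices over $B$ are invertible. More recently, Ardizzoni, Menini and Saracco \cite[\S3.2]{AMS} reached the same conclusion when one of the two canonical maps $B\to (B\otimes B)/(B\otimes B)B^+$ and $(B\otimes B)^{\mathrm{co}B}\to B$ is injective. In all these cases, the largest Hopf subalgebra is the cofree Hopf algebra on $B$.

These results leave open whether \emph{every} bialgebra has a largest Hopf subalgebra or, equivalently, whether two Hopf subalgebras always generate a Hopf subalgebra. To our knowledge, no answer has appeared so far. Chirvasitu \cite{Ch1} showed that the cofree Hopf algebra on $B$ need not embed into $B$, but this does not decide the question, which concerns only those Hopf algebras that do embed. Our first result gives a negative answer, in a strong form.

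\begin{theorem*}[\ref{thm:embed}, \ref{cor:nolargest}]
Over any field, every bialgebra is a sub-bialgebra of a bialgebra generated by two involutory Hopf subalgebras. Moreover, there is a finitely presented bialgebra which has no largest Hopf subalgebra.
\end{theorem*}

One of the two Hopf subalgebras can even be taken to be two-dimensional (Corollary \ref{cor:involution}). It also follows that the quotient bialgebras of Hopf algebras, whose characterisation is asked for in \cite{Ch1}, contain all bialgebras as sub-bialgebras.

Secondly, we show that this behaviour cannot occur if all the generating Hopf algebras are small enough. In contrast with \cite{AMS,ES}, nothing is assumed here about the ambient bialgebra.

\begin{theorem*}[\ref{thm:PI}]
Let $B$ be a bialgebra generated by the images of a family of bialgebra maps $K_i\to B$, where each $K_i$ is a Hopf algebra which satisfies a polynomial identity or has cocommutative coradical. Then $B$ is a Hopf algebra.
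\end{theorem*}

For a single $K_i$ which is finite-dimensional, commutative or has cocommutative coradical, this goes back to Nichols \cite{Ni}.

Both proofs concern the subcomodules of a tensor product. In the first, we force a given comodule to be a subquotient of $V_1\otimes V_2$, where $V_1$ and $V_2$ are comodules over two different Hopf algebras. The idea of destroying an antipode by making a multiplicative matrix block triangular is due to Nichols \cite{Ni}; see \cite{Ch2,Sc} for related constructions. The additional difficulty here is to do so without imposing any relation on either factor. We overcome it in \S\ref{ssec:amalgam}, by means of the normal form in \S\ref{ssec:O}. In the second proof, we regard a subspace of a tensor product as a Kronecker module (\S\ref{ssec:kron}). The dimension count which is available in a finite-dimensional bialgebra is then replaced by semistability (\S\ref{ssec:PI}). A few examples are collected in \S\ref{sec:examples}.

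\section{Preliminaries}

We work over a field $\Bbbk$. Modules are left modules. Comodules are right comodules and, apart from a bialgebra regarded as a comodule over itself, they are finite-dimensional. We use Sweedler's notation without summation signs. The coproduct $B\sqcup B'$ of the algebras underlying two bialgebras is a bialgebra, and it is a Hopf algebra if $B$ and $B'$ are. The same holds for arbitrary families.

\subsection{Nonsingular comodules}

Let $B$ be a bialgebra, $V$ a $B$-comodule and $M$ a $B$-module. We consider the maps
\[
c_V\colon V^*\otimes V\to B,\quad f\otimes v\mapsto f(v_0)v_1,
\qquad
\rho_{V,M}\colon V\otimes M\to V\otimes M,\quad v\otimes m\mapsto v_0\otimes v_1m .
\]
The elements in the image of $c_V$ are the \emph{coefficients} of $V$. The map $\rho_{V,M}$ is natural in both arguments. If each operator is understood to act on the tensor factors named in its subscript, then
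\begin{equation}\label{eq:rho}
\rho_{U\otimes W,M}=\rho_{U,M}\,\rho_{W,M}
\qquad\text{and}\qquad
\rho_{U,M\otimes M'}=\rho_{U,M}\,\rho_{U,M'} .
\end{equation}
When $B$ has an antipode $S$, the map $\rho_{V,M}$ has inverse $v\otimes m\mapsto v_0\otimes S(v_1)m$.

\begin{definition}
A $B$-comodule $V$ is \emph{nonsingular} if $\rho_{V,B}$ is bijective.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $B$ be a bialgebra.
\begin{enumerate}[label=\alph*),leftmargin=*]
\item If two terms of a short exact sequence of comodules are nonsingular, then so is the third.
\item If $B$ is a sum of finite-dimensional subcomodules whose composition factors are all nonsingular, then $B$ is a Hopf algebra.
\item If $\Gamma$ is a subspace of a comodule $V$, then $c_V(\Gamma^\perp\otimes\Gamma)$ is a coideal of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) This follows from the naturality of $\rho$ and the snake lemma.

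b) By a), $B$ is a directed union of nonsingular subcomodules. Hence $x\otimes y\mapsto x_1\otimes x_2y$ is a bijection of $B\otimes B$. Now, the assignment $f\mapsto[x\otimes y\mapsto x_1\otimes f(x_2)y]$ identifies the convolution algebra $\End_\Bbbk(B)$ with the algebra of left $B$-colinear, right $B$-linear endomorphisms of $B\otimes B$. Thus the identity of $B$ is convolution invertible.

c) Complete a basis $v_1,\dots,v_r$ of $\Gamma$ to a basis of $V$ and set $x_{ij}=c_V(v_i^*\otimes v_j)$. The subspace in question is spanned by the $x_{ij}$ with $j\le r<i$. For these indices $\varepsilon(x_{ij})=0$, and every summand of $\Delta(x_{ij})=\sum_t x_{it}\otimes x_{tj}$ has one of its two factors in the subspace.
\end{proof}

\subsection{The Hopf algebras $\Oo(\mathbf n)$}\label{ssec:O}

Let $n\ge2$ and write $\bar\imath=n+1-i$ for $1\le i\le n$. Denote by $\Oo(n)$ the algebra generated by $a_{ij}$, $1\le i,j\le n$, with defining relators
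\[
r_{ij}=\sum_{t=1}^n a_{ti}a_{\bar t j}-\delta_{i\bar\jmath},
\qquad
s_{ij}=\sum_{t=1}^n a_{it}a_{j\bar t}-\delta_{i\bar\jmath}.
\]
This is the Hopf algebra which Dubois-Violette and Launer \cite{DVL} attach to the bilinear form with matrix $(\delta_{i\bar\jmath})$. Its structure maps are
\[
\Delta(a_{ij})=\sum_t a_{it}\otimes a_{tj},\qquad \varepsilon(a_{ij})=\delta_{ij},\qquad S(a_{ij})=a_{\bar\jmath\bar\imath},
\]
so that it is involutory. For a family $\mathbf n=(n_\lambda)_{\lambda\in\Lambda}$ of integers $n_\lambda\ge 2$, let $\Oo(\mathbf n)$ be the coproduct of the $\Oo(n_\lambda)$. It is again an involutory Hopf algebra.

We call its generators $a^\lambda_{ij}$ \emph{letters}, and we say that $a^\lambda_{ij}$ is \emph{inner} if $i,j\ge2$. Fix a well-ordering of $\Lambda$ and order the letters lexicographically by $(\lambda,i,j)$. Words are compared first by length and then lexicographically from the left. A word is \emph{reduced} if it has no subword of the form $a^\lambda_{ni}a^\lambda_{1j}$ or $a^\lambda_{in}a^\lambda_{j1}$, where $n=n_\lambda$. The first part of the next lemma is a standard application of the diamond lemma, compare \cite{Bi}. We include the proof because the second part depends on the form of the reductions.

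\begin{lemma}\label{lem:basis}
\begin{enumerate}[label=\alph*),leftmargin=*]
\item The reduced words form a basis of $\Oo(\mathbf n)$.
\item Let $u'\le u$ be reduced words, $x$ a letter and $y$ an inner letter. Then $uy$ is reduced. Its coefficient in the expansion of $u'x$ is $1$ if $u'=u$ and $x=y$, and it is $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
a) By \cite[Theorem 1.2]{Be}, it is enough to check that every ambiguity is resolvable relative to the order. An ambiguity involves a single $\lambda$, which we omit. The leading words of $r_{ij}$ and $s_{ij}$ are $a_{ni}a_{1j}$ and $a_{in}a_{j1}$, respectively. Hence the ambiguous words are
\[
a_{nn}a_{11},\qquad a_{ni}a_{1n}a_{j1},\qquad a_{in}a_{n1}a_{1j}.
\]
They correspond, in this order, to the following identities in the free algebra:
\[
\sum_t r_{t\bar t}=\sum_t s_{t\bar t},\qquad
\sum_t r_{it}\,a_{j\bar t}=\sum_t a_{ti}\,s_{\bar t j},\qquad
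\sum_t s_{it}\,a_{\bar t j}=\sum_t a_{it}\,r_{\bar t j}.
\]
In each identity, the two summands with $t=n$ give the two ways of reducing the ambiguous word, while every summand with $t<n$ has a strictly smaller leading word. This is the required resolvability.

b) The second letter of a leading word is never inner, so $uy$ is reduced. Recall that the expansion of a word $w$ involves only reduced words $\le w$. If $u'<u$, then $u'x<uy$ and the coefficient vanishes. If $u'=u$ and $ux$ is reduced, there is nothing to prove. In the remaining case $x\ne y$ and $u=vz$, where $zx$ is the leading word of a relator. All the other quadratic words in that relator begin with a letter smaller than $z$. Thus $ux$ is a combination of $v$ and of words $vz'x'$ with $z'<z$, all of which are smaller than $uy$.
\end{proof}

\begin{remark}\label{rem:mirror}
Write $\tilde w$ for the word $w$ read backwards. Reversal sends $r_{ij}$ to $r_{ji}$ and $s_{ij}$ to $s_{ji}$, so it defines an algebra anti-automorphism of $\Oo(\mathbf n)$. Therefore the words $\tilde w$ with $w$ reduced form a second basis. With respect to it, Lemma \ref{lem:basis}\,b) describes the coefficient of $y\tilde u$ in $x\tilde u'$.
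\end{remark}

\subsection{Kronecker modules}\label{ssec:kron}

Let $U$ be a finite-dimensional vector space. A \emph{Kronecker module} over $U$ is a triple $E=(X,W,\iota)$ consisting of two vector spaces and a linear map $\iota\colon X\to U\otimes W$. A morphism is a pair of linear maps compatible with the maps $\iota$. Kronecker modules are the representations of a quiver with two vertices and $\dim U$ parallel arrows, so they form an abelian category in which exactness is tested componentwise.

The \emph{slope} of a non-zero finite-dimensional $E$ is
\[
\mu(E)=\frac{\dim X}{\dim X+\dim W}.
\]
The slope of an extension is a weighted mean of the slopes of its two ends. One says that $E$ is \emph{semistable} if all its non-zero subobjects have slope $\le\mu(E)$ or, equivalently, if all its non-zero quotients have slope $\ge\mu(E)$. In particular, semistable objects are finite-dimensional and non-zero. We need two standard facts, see e.g.\ \cite[\S2]{Re}.
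\begin{itemize}[leftmargin=*]
\item If $F$ and $E$ are semistable and $\mu(F)>\mu(E)$, then $\Hom(F,E)=0$.
\item Every non-zero finite-dimensional $E$ has a \emph{Harder--Narasimhan filtration} $0=E_0\subset E_1\subset\dots\subset E_r=E$, whose factors are semistable of strictly decreasing slopes. Here $\mu(E_1)\ge\mu(E)$, with equality only if $E_1=E$.
\end{itemize}

\section{Embedding and antipode theorems for bialgebras generated by Hopf algebras}

\subsection{Relations between two copies of $\Oo(\mathbf n)$}\label{ssec:amalgam}

Throughout this subsection $H=\Oo(\mathbf n)$. Let $C\subseteq H$ be the span of the letters, and let $\pi\colon C\to C$ be the projection which fixes the inner letters and kills the others. We fix the following data:
\begin{itemize}[leftmargin=*]
\item a subspace $R\subseteq C\otimes C$ on which $\pi\otimes\pi$ is injective;
\item a non-zero algebra $A$ and a linear map $\theta\colon R\to A$.
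\end{itemize}
Our aim is to let $A$ and two copies of $H$ act faithfully on one vector space, in such a way that each $r\in R$ acts as $\theta(r)$.

Set $L=H\otimes A$ and regard $H\otimes L$ as the free $(H,L)$-bimodule of rank one. Let $J$ be the sub-bimodule generated by the elements
\[
r\otimes1-1\otimes1\otimes\theta(r)\in H\otimes H\otimes A,\qquad r\in R.
\]
Put $N=(H\otimes L)/J$ and let $\nu\in N$ be the class of $1\otimes1$.

\begin{lemma}\label{lem:indep}
If $h\in H$ and $l\in L$ satisfy $h\nu=\nu l$, then $h$ and $l$ are equal to the same scalar.
\end{lemma}

\begin{proof}
It suffices to show that a non-zero $z\in J$ cannot belong to $H\otimes1_L+1_H\otimes L$. Define $\theta'\colon R\otimes A\to A$ by $\theta'(r\otimes a)=\theta(r)a$. We can write $z$ as a finite sum
\[
z=\sum_{u',w'}\Big((u'\otimes1\otimes1)\,z_{u',w'}\,(1\otimes\tilde w'\otimes1)-u'\otimes\tilde w'\otimes\theta'(z_{u',w'})\Big),
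\]
where $u',w'$ run over reduced words and $z_{u',w'}\in R\otimes A$. Let $u$ be the largest word such that some $z_{u,w'}$ is non-zero, and let $w$ be the largest word with $z_{u,w}\ne0$. By the hypothesis on $R$, there are inner letters $y,y'$ such that the coefficient $a\in A$ of $y\otimes y'$ in $z_{u,w}$ is non-zero.

Expand $z$ by using the basis of Lemma \ref{lem:basis} in the first tensor factor and that of Remark \ref{rem:mirror} in the second one, and consider the coefficient of $uy\otimes y'\tilde w$. The terms involving $\theta'$ do not contribute, because their first factor is a reduced word $u'\le u<uy$. By Lemma \ref{lem:basis}\,b), the remaining terms do not contribute if $u'<u$. By Remark \ref{rem:mirror}, they do not contribute if $u'=u$ and $w'<w$. By the same two statements, the term with $(u',w')=(u,w)$ contributes exactly $a$. Since $a\neq0$ and both $uy$ and $y'\tilde w$ are non-empty words, the claim follows.
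\end{proof}

\begin{proposition}\label{prop:amalgam}
There are a vector space $M$ and injective algebra maps $\alpha\colon H\to\End_\Bbbk(M)$ and $\beta\colon H\otimes A\to\End_\Bbbk(M)$ such that
\[
\sum_i\alpha(x_i)\,\beta(x_i'\otimes1)=\beta\big(1\otimes\theta(r)\big)
\qquad\text{for every } r=\sum_i x_i\otimes x_i'\in R .
\]
\end{proposition}

\begin{proof}
Let us call $(P,M,\gamma)$ an \emph{admissible triple} if $P$ is an $L$-module, $M$ is an $H$-module, and $\gamma\colon P\to M$ is an injective linear map satisfying
\begin{equation}\label{eq:adm}
\sum_i h_i\,\gamma(l_ip)=0\qquad\text{for all } \sum_i h_i\otimes l_i\in J \text{ and } p\in P .
\end{equation}
We claim that every admissible triple is contained in an admissible triple $(P_+,M_+,\gamma_+)$ such that $M\subseteq\gamma_+(P_+)$.

Choose a linear complement $M_0$ of $\gamma(P)$ in $M$ and set $P_+=P\oplus(L\otimes M_0)$. Let $M_+$ be the pushout of the $H$-linear maps
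\[
H\otimes M_0\to M,\quad h\otimes m\mapsto hm,
\qquad\text{and}\qquad
H\otimes M_0\to N\otimes M_0,\quad h\otimes m\mapsto h\nu\otimes m .
\]
The second map is injective by Lemma \ref{lem:indep}. Hence $M$ is a submodule of $M_+$ and $M_+/M\cong(N/H\nu)\otimes M_0$. Extend $\gamma$ to $\gamma_+\colon P_+\to M_+$ by sending $l\otimes m$ to the image of $\nu l\otimes m$. Condition \eqref{eq:adm} holds on $L\otimes M_0$ by the definition of $N$. Moreover $\gamma_+(1\otimes m)=m$ for $m\in M_0$, so that $M\subseteq\gamma_+(P_+)$.

To see that $\gamma_+$ is injective, suppose that $\gamma_+(p+z)=0$ with $p\in P$ and $z\in L\otimes M_0$. By Lemma \ref{lem:indep}, the map $L\to N/H\nu$, $l\mapsto\nu l+H\nu$, has kernel $\Bbbk$. Reducing modulo $M$, we find that $z=1\otimes m$ for some $m\in M_0$. Then $\gamma(p)+m=0$, whence $m=0$ and $p=0$. This proves the claim.

Now start from the admissible triple $(0,H,0)$, apply the construction countably many times and take the union. We obtain an admissible triple $(P,M,\gamma)$ in which $\gamma$ is bijective. The module $M$ contains $H$, and $P$ contains the non-zero free $L$-module added at the first step, so both are faithful. Let $\alpha$ be the action of $H$ on $M$ and let $\beta$ be the action of $L$ transported to $M$ along $\gamma$. The stated relations are \eqref{eq:adm} for the generators of $J$.
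\end{proof}

\subsection{The embedding theorem}

\begin{theorem}\label{thm:embed}
Let $B$ be a bialgebra. Then $B$ is a sub-bialgebra of a bialgebra $D$ which is generated, as an algebra, by two Hopf subalgebras isomorphic to $\Oo(\mathbf n)$, for a suitable family $\mathbf n$. If $B$ is finitely generated, then $\mathbf n$ can be taken to be a single integer. If $B$ is finitely presented, then $D$ can be taken finitely presented, too.
\end{theorem}

\begin{proof}
Choose $B$-comodules $(T_\lambda)_{\lambda\in\Lambda}$ whose coefficients generate $B$, for instance all the finite-dimensional sub-coalgebras. Choose integers $n_\lambda\ge4$ such that
\begin{equation}\label{eq:size}
(n_\lambda-1)^2\ge 2n_\lambda-1+\dim T_\lambda ,
\end{equation}
and set $H=\Oo(\mathbf n)$. Consider the bialgebra $F=H\sqcup H\sqcup B$, in which we denote the letters of the second copy of $H$ by $b^\lambda_{ij}$.

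Fix $\lambda$ and omit it from the notation for the moment. Let $W$ be the $F$-comodule with basis $e_{jl}$, $1\le j,l\le n$, and coaction
\[
e_{jl}\mapsto\sum_{i,k}e_{ik}\otimes a_{ij}b_{kl}.
\]
Write $W=W'\oplus W''$, where $W'$ is spanned by the $e_{jl}$ with $j,l\ge2$ and $W''$ by the other $2n-1$ basis vectors. Let $p\colon W\to W$ be the projection onto $W'$ along $W''$. By \eqref{eq:size} there is an injective linear map $\sigma\colon W''\oplus T\to W'$. Put
\[
Z=\{w+\sigma(w)\mid w\in W''\},\qquad Y=Z\oplus\sigma(T),
\]
and define $q\colon Y\to T$ by $q(z+\sigma(t))=t$. Then $p$ is injective on $Y$, because $\sigma$ is injective. Its transpose $p^*$ is injective on $Z^\perp$, because $Z+W'=W$.

Embed $W^*\otimes W$ into $C\otimes C$ by $e_{ik}^*\otimes e_{jl}\mapsto a_{ij}\otimes a_{kl}$. Under this embedding $p^*\otimes p$ corresponds to $\pi\otimes\pi$, which is therefore injective on
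\[
R_\lambda=Z^\perp\otimes Y .
\]
Define $\theta\colon R_\lambda\to B$ by $\theta(f\otimes y)=c_T\big(f\sigma|_T\otimes q(y)\big)$. The graph $\Gamma=\{(y,q(y))\mid y\in Y\}$ is a subspace of the $F$-comodule $W\oplus T$, and $\Gamma^\perp=\{(f,-f\sigma|_T)\mid f\in Z^\perp\}$. Consequently
\[
I_\lambda=\{c_W(r)-\theta(r)\mid r\in R_\lambda\}=c_{W\oplus T}(\Gamma^\perp\otimes\Gamma)
\]
is a coideal of $F$, by Lemma \ref{lem:basic}\,c).

Let $D$ be the quotient of $F$ by the bi-ideal generated by all the $I_\lambda$. The subspaces $R_\lambda$ involve disjoint sets of letters, so $\pi\otimes\pi$ is injective on $R=\bigoplus_\lambda R_\lambda$. Apply Proposition \ref{prop:amalgam} to $R$, $A=B$ and $\theta$. The three maps $\alpha$, $\beta(-\otimes1)$ and $\beta(1\otimes-)$ define an algebra map $F\to\End_\Bbbk(M)$ which vanishes on every $I_\lambda$ and is injective on each of the three factors of $F$. Hence $B$ and both copies of $H$ are sub-bialgebras of $D$.

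Finally, $q$ is surjective, and so is the map $Z^\perp\to T^*$, $f\mapsto f\sigma|_T$, since $Z\cap\sigma(T)=0$. Thus $\theta(R_\lambda)$ consists of all the coefficients of $T_\lambda$. In $D$ these are coefficients of $W$, and hence they lie in the subalgebra generated by the two copies of $H$. This subalgebra is then the whole of $D$.

If $B$ is finitely generated, a single comodule $T$ is enough. In this case $D$ is obtained from $B$ by adding finitely many generators and finitely many relations.
\end{proof}

\begin{corollary}\label{cor:nolargest}
Over every field there is a finitely presented bialgebra which is generated by two Hopf subalgebras isomorphic to $\Oo(4)$ and has neither a left nor a right antipode. In particular, it has no largest Hopf subalgebra.
\end{corollary}

\begin{proof}
Let $B=\Bbbk1\oplus\Bbbk e$, where $e$ is grouplike and $e^2=e$. In the proof of Theorem \ref{thm:embed} we may take $T=\Bbbk e$ and $n=4$. A one-sided antipode of the resulting bialgebra $D$ would provide a one-sided inverse of the idempotent $e\neq1$, which is impossible. A largest Hopf subalgebra would contain both copies of $\Oo(4)$, and so it would be $D$ itself.
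\end{proof}

\begin{corollary}
Every bialgebra is a sub-bialgebra of a quotient bialgebra of an involutory Hopf algebra.
\end{corollary}

\begin{proof}
The bialgebra $D$ of Theorem \ref{thm:embed} is a quotient of $\Oo(\mathbf n)\sqcup\Oo(\mathbf n)$.
\end{proof}

\begin{corollary}\label{cor:involution}
Every bialgebra embeds into a bialgebra generated by an involutory Hopf subalgebra and a grouplike element of order two.
\end{corollary}

\begin{proof}
Let $D$ be as in Theorem \ref{thm:embed}, generated by $H_1$ and $H_2$. The flip is a bialgebra automorphism of $D\otimes D$. Hence the skew group algebra $(D\otimes D)\rtimes\langle g\rangle$, where $g$ has order two and acts by the flip, is a bialgebra in which $g$ is grouplike. It contains $D\otimes1$, and it is generated by $g$ and $H_1\otimes H_2$, because $g(H_1\otimes H_2)g=H_2\otimes H_1$.
\end{proof}

\subsection{Hopf subalgebras satisfying a polynomial identity}\label{ssec:PI}

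Let $K$ be a Hopf algebra and $U$ a $K$-comodule. Given a Kronecker module $E=(X,W,\iota)$ over $U$ and a $K$-module $M$, define
\[
E\tw M=\big(X\otimes M,\;W\otimes M,\;\rho_{U,M}^{-1}\circ(\iota\otimes M)\big),
\]
where $\rho_{U,M}$ acts on the first and third factors of $U\otimes W\otimes M$. This construction is functorial and exact in both arguments. We have $E\tw\Bbbk=E$, and $(E\tw M)\tw M'=E\tw(M\otimes M')$ by \eqref{eq:rho}. If $E$ and $M$ are non-zero and finite-dimensional, then $\mu(E\tw M)=\mu(E)$.

The extremal choice in the next proof follows the pattern of Skryabin's proof of the projectivity of Hopf modules in \cite{Sk}.

\begin{lemma}\label{lem:twist}
Assume that the simple $K$-modules have bounded finite dimension. Let $E$ be semistable and let $M$ be an arbitrary $K$-module. Then $\Hom(F,E\tw M)=0$ for every semistable $F$ with $\mu(F)>\mu(E)$. In particular, every non-zero finite-dimensional subobject of $E\tw M$ has slope at most $\mu(E)$.
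\end{lemma}

\begin{proof}
We first show that $E\tw P$ is semistable for every simple module $P$. As $P$ varies, the slopes of the non-zero quotients of $E\tw P$ take finitely many values, since the dimensions are bounded. Let $m$ be the least of them. If $M$ is finite-dimensional, any quotient of $E\tw M$ is filtered by quotients of objects $E\tw P$ with $P$ simple. So it has slope $\ge m$, unless it is zero.

Choose a simple module $P$ and an epimorphism $\phi\colon E\tw P\to G$ with $\mu(G)=m$. Let $P^*$ be the dual module, defined by means of the antipode. Then $G\tw P^*$ has slope $m$ and is a quotient of $E\tw(P\otimes P^*)$. All its non-zero quotients have slope $\ge m$, so it is semistable. The coevaluation $\Bbbk\to P\otimes P^*$ is $K$-linear, and it gives a morphism
\[
E\longrightarrow E\tw(P\otimes P^*)=(E\tw P)\tw P^*\xrightarrow{\ \phi\tw P^*\ }G\tw P^* .
\]
In terms of dual bases, it is given on both components by $x\mapsto\sum_i\phi(x\otimes p_i)\otimes p_i^*$, so it is non-zero. It follows that $\mu(E)\le m$. By the definition of $m$, this means that $E\tw P$ is semistable for every simple $P$.

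Now let $F$ be semistable with $\mu(F)>\mu(E)$, and fix bases of $U$ and of the components of $F$ and $E$. A morphism $F\to E\tw M$ is then a finite tuple of elements of $M$ subject to homogeneous linear equations, whose coefficients lie in $K$ and do not depend on $M$. Thus there is a finitely generated $K$-module $Q$ such that
\[
\Hom(F,E\tw M)\cong\Hom_K(Q,M)\qquad\text{for all } M .
\]
By the first part, $Q$ has no simple quotient. Hence $Q=0$, which is the first assertion. The second one follows by taking for $F$ the first term of the Harder--Narasimhan filtration of the given subobject.
\end{proof}

\begin{proposition}\label{prop:step}
Let $K\to B$ be a bialgebra map, where $K$ is a Hopf algebra whose simple modules have bounded finite dimension. Let $U$ be a $K$-comodule and $W$ a simple nonsingular $B$-comodule. Then all the composition factors of the $B$-comodule $U\otimes W$ are nonsingular.
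\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic}\,a), it suffices to prove that every subcomodule $X\subseteq U\otimes W$ is nonsingular. Let $\iota$ be the inclusion and $E=(X,W,\iota)$. We regard $B$ as a $K$-module and abbreviate $\rho_{V,B}$ to $\rho_V$. By naturality and \eqref{eq:rho},
\begin{equation}\label{eq:morph}
\rho_W\circ(\iota\otimes B)=\rho_U^{-1}\circ(\iota\otimes B)\circ\rho_X .
\end{equation}
In particular $\rho_X$ is injective. Evaluating \eqref{eq:morph} on $X\otimes1$, we also see that the coactions of $X$ and $W$ form a morphism $\delta\colon E\to E\tw B$.

Let us check that $E$ is semistable. Let $E_1$, with components $X_1$ and $W_1$, be the first term of its Harder--Narasimhan filtration. The object $(E/E_1)\tw B$ has a finite filtration with factors $E'\tw B$, where $E'$ is semistable and $\mu(E')<\mu(E_1)$. By Lemma \ref{lem:twist}, the composite
\[
E_1\xrightarrow{\ \delta\ }E\tw B\longrightarrow(E/E_1)\tw B
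\]
vanishes. Hence $W_1$ is a subcomodule of $W$. It is non-zero, because $E_1\ne0$ and $\iota$ is injective. Therefore $W_1=W$, which gives $\mu(E_1)\le\mu(E)$ and so $E_1=E$.

It remains to prove that $\rho_X$ is surjective. Let $\xi\in X\otimes B$. Since $\rho_W$ is surjective, there is a non-zero finite-dimensional subspace $B_0\subseteq B$ such that
\[
\rho_U^{-1}(\iota\otimes B)(\xi)\in U\otimes\rho_W(W\otimes B_0).
\]
Together with \eqref{eq:morph}, this shows that the subspaces $\rho_X(X\otimes B_0)+\Bbbk\xi$ and $\rho_W(W\otimes B_0)$ form a subobject of $E\tw B$. If $\xi$ were not in $\rho_X(X\otimes B_0)$, their dimensions would be $\dim X\dim B_0+1$ and $\dim W\dim B_0$. The slope of this subobject would then exceed $\mu(E)$, against Lemma \ref{lem:twist}.
\end{proof}

\begin{theorem}\label{thm:PI}
Let $B$ be a bialgebra generated, as an algebra, by the images of a family of bialgebra maps $f_i\colon K_i\to B$. Suppose that each $K_i$ is a Hopf algebra which satisfies a polynomial identity or has cocommutative coradical. Then $B$ is a Hopf algebra.
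\end{theorem}

\begin{proof}
Being a Hopf algebra amounts to the bijectivity of $x\otimes y\mapsto x_1\otimes x_2y$, so it can be tested after a field extension. The hypotheses survive such an extension. Indeed, a polynomial identity can be taken multilinear, and the coradical of the extended coalgebra is contained in the extension of the coradical. We may therefore assume that $\Bbbk$ is algebraically closed and that its cardinality exceeds every $\dim K_i$.

If $K_i$ has cocommutative coradical, then it is now pointed. If $K_i$ satisfies a polynomial identity of degree $d$, then its simple modules have dimension at most $d/2$. Indeed, their endomorphism rings are $\Bbbk$ by the assumption on the cardinality \cite[9.1.7]{MR}, and by Kaplansky's theorem \cite[13.3.8]{MR} a primitive algebra with an identity of degree $d$ is simple, of dimension at most $(d/2)^2$ over its centre.

We claim that all the composition factors of the $B$-comodule $U_1\otimes\dots\otimes U_m$ are nonsingular, whenever each $U_j$ is a comodule over some $K_{i_j}$. For $m=0$ this is clear. For $m>0$, by induction, it is enough to consider the composition factors of $U_1\otimes W$, where $W$ is simple and nonsingular. If $K_{i_1}$ satisfies a polynomial identity, Proposition \ref{prop:step} applies. If $K_{i_1}$ is pointed, then $U_1\otimes W$ has a filtration with factors $\Bbbk g\otimes W$, where $g$ is an invertible grouplike element of $B$. These are simple, since tensoring with $\Bbbk g$ is an equivalence, and they are nonsingular by \eqref{eq:rho}. The claim is proved.

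Finally, $B$ is the sum of the subcomodules $f_{i_1}(U_1)\cdots f_{i_m}(U_m)$, where $U_j$ runs over the finite-dimensional sub-coalgebras of $K_{i_j}$. Each of them is a quotient of $U_1\otimes\dots\otimes U_m$. We conclude by Lemma \ref{lem:basic}\,b).
\end{proof}

\begin{corollary}\label{cor:PIpart}
In an arbitrary bialgebra, any family of Hopf subalgebras, each of which satisfies a polynomial identity or has cocommutative coradical, generates a Hopf subalgebra. This applies, in particular, to the family of all finite-dimensional Hopf subalgebras.
\end{corollary}

\begin{proof}
The subalgebra generated by a family of sub-bialgebras is a sub-bialgebra, so Theorem \ref{thm:PI} applies to it.
\end{proof}

\begin{corollary}
Let $K$ be a coproduct of Hopf algebras, each of which satisfies a polynomial identity or has cocommutative coradical. Then every bi-ideal $I$ of $K$ is a Hopf ideal.
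\end{corollary}

\begin{proof}
By Theorem \ref{thm:PI}, $K/I$ has an antipode. The projection $K\to K/I$ commutes with the antipodes, as any bialgebra map between Hopf algebras does, and hence $S(I)\subseteq I$.
\end{proof}

\begin{remark}
Corollary \ref{cor:involution} shows that the hypothesis in Theorem \ref{thm:PI} cannot be omitted for even one member of the family.
\end{remark}

\section{Some explicit examples}\label{sec:examples}

\subsection{A presentation of the counterexample}

\begin{example}\label{ex:explicit}
Let us write down the bialgebra of Corollary \ref{cor:nolargest}. List the sixteen pairs $(j,l)$ with $1\le j,l\le4$ as
\[
p_1,\dots,p_7,\qquad q_1,\dots,q_9,
\]
where the $p_t$ are the pairs having an entry equal to $1$. Identify the pairs with the basis vectors of $W$, and set
\[
y_t=p_t+q_t,\quad f_t=q_t^*-p_t^*\quad(1\le t\le7),\qquad y_8=q_8,\quad f_8=q_8^*,\quad f_9=q_9^* .
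\]
Each $x_{st}=c_W(f_s\otimes y_t)$ is a signed sum of at most four products $a_{ij}b_{kl}$ in $\Oo(4)\sqcup\Oo(4)$. The bialgebra $D$ is the quotient of $\Oo(4)\sqcup\Oo(4)$ by the relations
\[
x_{st}=0\quad\big(1\le s\le9,\ 1\le t\le8,\ (s,t)\ne(8,8)\big),\qquad x_{88}^2=x_{88}.
\]
Both copies of $\Oo(4)$ embed into $D$, and $e=x_{88}$ is an idempotent grouplike element different from $1$.
\end{example}

\begin{remark}
There is no such example with $\Oo(2)$ in place of $\Oo(4)$. Indeed, $\Oo(2)$ is the coordinate algebra of $SL_q(2)$ at $q=-1$, which is a finite module over its centre, so Corollary \ref{cor:PIpart} applies. Our arguments do not decide the case of $\Oo(3)$.
\end{remark}

\subsection{Maximal Hopf subalgebras}

The union of a chain of Hopf subalgebras is a Hopf subalgebra, because their antipodes agree. Hence every Hopf subalgebra of a bialgebra lies in a maximal one. These can be very numerous.

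\begin{example}
Let $D$ be as in Example \ref{ex:explicit}, generated by $H_1$ and $H_2$. Let $D^{\otimes\infty}$ be the union of the bialgebras $D^{\otimes m}$ along the maps $x\mapsto x\otimes1$. It has countable dimension. Each sequence $\epsilon\in\{1,2\}^{\mathbb N}$ determines a Hopf subalgebra
\[
H_\epsilon=H_{\epsilon(0)}\otimes H_{\epsilon(1)}\otimes\cdots .
\]
If $\epsilon(m)\ne\epsilon'(m)$, then a subalgebra containing $H_\epsilon$ and $H_{\epsilon'}$ contains the corresponding tensor factor $D$. So it contains an idempotent grouplike element different from $1$, and it is not a Hopf subalgebra. Thus no two of the $H_\epsilon$ lie in a common Hopf subalgebra, and $D^{\otimes\infty}$ has at least $2^{\aleph_0}$ maximal Hopf subalgebras.
\end{example}

\end{document}
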